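# Entangling capacity and distinguishability of multipartite unitary operators in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chefles showed that the product entangling capacity of a two-qubit unitary operator is determined by a unitary discrimination problem, and asked whether this extends to larger systems. We obtain an extension to any number $n$ of parties of any finite dimensions. Suppose that a unitary operator maps every pure product state to within trace distance $\varepsilon$ of a pure product state. We prove that a single non-entangling operator then reproduces its action on all product probes to within $200\sqrt n\,\varepsilon$, and to within $15\varepsilon$ for two parties. The order $\sqrt n\,\varepsilon$ is optimal for every choice of local dimensions. For two parties and unrestricted probes the optimal order is $\sqrt d\,\varepsilon$, where $d$ is the smaller dimension. We also answer the closing question of Chefles's paper: whenever both dimensions exceed two, there is a unitary operator for which no product input maximises all entanglement monotones.

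## I. Introduction

There are two natural ways to quantify the nonlocality of a quantum gate. One is its entangling capacity, the largest amount of entanglement it can create. The other is the ease with which it can be told apart from the gates that create none. Measures of both kinds were studied by Nielsen et al. [1].

For two qubits they are closely connected. Kraus and Cirac [2] computed the entangling capacity for product inputs, and Zhang et al. [3] characterised perfect entanglers by a convex hull condition. Chefles [4] then proved an identity, valid for every two-qubit gate, between the maximum concurrence and a minimum overlap. His argument rests on the two-qubit canonical form, and he left higher dimensions open. Bullock and Brennen [5] extended the convex hull condition to an even number of qubits, but for a concurrence which vanishes on many entangled states.

For general systems, the case of zero capacity is understood. By the theorems of Marcus and Moyls [6] and Westwick [7], a unitary operator which preserves product states is a product of local operators and a permutation of the parties (see also [8]). Quantitative results exist for averaged quantities. Zanardi [9] expressed the mean generated entanglement through operator entanglement, and Harrow and Montanaro [10] gave a dimension-independent test for closeness to a product operator in the normalised Hilbert–Schmidt norm. That norm does not control individual inputs: in large dimensions, changing the sign of one product basis vector is almost the identity, yet creates an ebit. There are also robust relations between signalling and causal influence [11], formulated in the diamond norm. We shall see that a small entangling capacity gives no dimension-independent control in that norm.

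Our aim is to relate the maximum generated entanglement to distinguishability for all finite systems. We show that the entangling capacity of a gate equals its distinguishability from the non-entangling gates by product probes, up to a factor independent of the dimensions. We also determine the order of this factor in the number of parties. We know of no earlier dimension-independent bound of this kind, even for two parties.

Section II defines the two quantities and expresses the two-qubit result in terms of them. Section III proves the main theorem and its optimality, with one analytic lemma deferred to the Appendix. Section IV treats entangled probes and ancillas, and answers the question of [4] about entanglement monotones. Section V discusses what remains open.

## II. Entangling capacities and distinguishability for many parties

### A. Entangling capacities

Consider $n\ge2$ parties with Hilbert spaces $\mathcal H_i$ of finite dimensions $d_i\ge2$. For a set $S$ of parties, $S^c$ is its complement, $\mathcal H_S=\bigotimes_{i\in S}\mathcal H_i$, and $\mathcal P_S$ is the set of pure states $\psi_S=\bigotimes_{i\in S}\psi_i$. We omit the subscript when $S$ contains all parties. The projector onto a vector $a$ is $P_a$. Operators and bras on some of the parties are tensored with the identity on the rest.

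We use the sine distance

$$\delta(\rho,\sigma)=\sqrt{1-\|\sqrt\rho\sqrt\sigma\|_1^2}.\tag{2.1}$$

It is a metric, does not increase under partial trace, and is at least the trace distance [12]. If $a$ is pure, then $\delta(a,\rho)^2=1-\langle a|\rho|a\rangle$. For two pure states, $\delta(a,b)$ equals both their trace distance and $\|P_a-P_b\|$. For product states, $1-\delta(\psi,\phi)^2=\prod_i[1-\delta(\psi_i,\phi_i)^2]$, which gives

$$\delta(\psi,\phi)^2\le\sum_i\delta(\psi_i,\phi_i)^2\le\frac{\delta(\psi,\phi)^2}{1-\delta(\psi,\phi)^2}.\tag{2.2}$$

The *product entangling capacity* of a unitary operator $U$ is

$$\varepsilon(U)=\max_{\psi\in\mathcal P}\ \min_{\phi\in\mathcal P}\ \delta(U\psi,\phi).\tag{2.3}$$

Its square is the largest geometric measure of entanglement [13] that $U$ generates from a product state. For two parties the inner minimum is $\sqrt{1-q_1}$, where $q_1\ge q_2\ge\cdots$ are the squared Schmidt coefficients of $U\psi$. For two qubits the maximum concurrence is therefore $C^{prod}_{max}=2\varepsilon\sqrt{1-\varepsilon^2}$, with $\varepsilon\le1/\sqrt2$.

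We shall need one fact about nearly product vectors. Given unit vectors $a\in\mathcal K_1$ and $b\in\mathcal K_2$, expand any $\Psi\in\mathcal K_1\otimes\mathcal K_2$ as

$$\Psi=\gamma\,a\otimes b+u\otimes b+a\otimes v+w,\qquad u\perp a,\quad v\perp b,\quad w\in a^\perp\otimes b^\perp.\tag{2.4}$$

If $\Psi$ is within norm distance $s$ of a product vector, not necessarily normalised, then

$$\|\gamma w-u\otimes v\|\le s\|\Psi\|.\tag{2.5}$$

Indeed, the entries of $\gamma w-u\otimes v$ are distinct $2\times2$ minors of the coefficient matrix of $\Psi$. By the Cauchy–Binet formula, the squared moduli of all such minors sum to $\sum_{i<j}q_iq_j\le\|\Psi\|^2\sum_{j\ge2}q_j\le\|\Psi\|^2s^2$.

### B. Distinguishability

With a probe $\psi$, two equally likely operators $U$ and $V$ can be identified with optimal probability $[1+\delta(U\psi,V\psi)]/2$. Let $\mathcal N$ be the group of non-entangling unitary operators. It is generated by local unitary operators and permutations of parties of equal dimension. Define

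$$\Delta(U)=\min_{V\in\mathcal N}\max_{\psi\in\mathcal P}\delta(U\psi,V\psi),\qquad\Delta_{all}(U)=\min_{V\in\mathcal N}\max_{\|\Psi\|=1}\delta(U\Psi,V\Psi).\tag{2.6}$$

These measure the distinguishability of $U$ from $\mathcal N$ by product probes and by arbitrary probes. Since $V\psi$ is a product state,

$$\varepsilon(U)\le\Delta(U)\le\Delta_{all}(U).\tag{2.7}$$

All three quantities are unchanged when $U$ is multiplied by an element of $\mathcal N$.

Now let $U$ act on two qubits, and let $U_d$ be its canonical form, which is diagonal in the Bell basis. With $D_{min}(W)=\min_\Psi|\langle\Psi|W|\Psi\rangle|$, the theorem of [4] reads

$$[C^{prod}_{max}(U)]^2+[D_{min}(U_d^2)]^2=1.\tag{2.8}$$

Suppose $U$ is not a perfect entangler, so that $D_{min}(U_d^2)=\cos\theta$ with $0\le\theta<\pi/2$. Then Eq. (2.8) says that $\varepsilon(U)=\sin(\theta/2)$.

The spectrum of $U_d^2$ lies in an arc of length $2\theta$. After suitable sign changes, that of $U_d$ therefore lies in an arc of length $\theta$. Every sign change in the Bell basis belongs to $\mathcal N$, because these are generated by $-1$, $\sigma_x\otimes\sigma_x$, $\sigma_z\otimes\sigma_z$ and the swap. Hence $\Delta_{all}(U)\le\sin(\theta/2)$, and

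$$\varepsilon(U)=\Delta(U)=\Delta_{all}(U).\tag{2.9}$$

This form of the relationship makes no reference to a canonical form, so we can ask how much of it holds in general.

## III. Maximum entanglement and distinguishability by product probes

**Theorem.** For every unitary operator $U$ on $n\ge2$ parties of arbitrary finite dimensions,

$$\varepsilon(U)\le\Delta(U)\le K_n\,\varepsilon(U),\qquad K_2=15,\quad K_n=200\sqrt n\ \ (n\ge3).\tag{3.1}$$

For no choice of $d_1,\dots,d_n$ can $K_n$ be replaced by a number smaller than $\sqrt{n-1}$.

The difficulty is that the product state in Eq. (2.3) may depend on the input in any way, whereas in Eq. (2.6) it must come from one operator $V$. The classical proofs for $\varepsilon=0$ [6–8] start from the fact that a linear space of product vectors varies in only one factor. Lemmas 1–3 make this approach quantitative and suffice for two parties. The optimal dependence on $n$ needs two further tools, the Cauchy–Pompeiu formula and the minimax theorem.

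Throughout, $\varepsilon=\varepsilon(U)$, and $\rho_S(\psi)$ is the reduced state of $U\psi$ on $S$.

**Lemma 1.** Let $X\subseteq\mathcal K_1\otimes\mathcal K_2$ be a subspace of dimension at least two whose unit vectors all have $q_1\ge1-\eta^2$, where $\eta\le1/5$. Let $a,b$ be the leading Schmidt vectors of a unit vector $x\in X$. Then either $\|(1-P_b)y\|\le3\eta$ for all unit $y\in X$, or $\|(1-P_a)y\|\le3\eta$ for all unit $y\in X$.

**Proof.** Write $x=\sqrt q\,a\otimes b+r$, with $r\in a^\perp\otimes b^\perp$ and $\|r\|\le\eta$. Take a unit $y\in X$ orthogonal to $x$ and expand it as in Eq. (2.4). Orthogonality gives $\sqrt q\,|\gamma|\le\eta\|w\|$. Applying (2.5) to $x\pm y$ gives

$$\|(\sqrt q\pm\gamma)(r\pm w)-u\otimes v\|\le2\eta.$$

Subtracting the two vectors, we get $\|\sqrt q\,w+\gamma r\|\le2\eta$, and so $(q-\eta^2)\|w\|\le2\eta$. Thus $\|w\|\le2.2\eta$ and $|\gamma|\le0.09$. Applying (2.5) to $y$, and using $\|y\|=1$, we find

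$$\|u\|\,\|v\|\le1.2\eta\le0.24,\qquad\|u\|^2+\|v\|^2\ge0.79.$$

In particular $\|u\|\ne\|v\|$. The unit sphere of the complex space $X\cap x^\perp$ is connected, so the same one of the two norms is the larger for every $y$.

Say it is $\|u\|$. Then $\|v\|^2\le0.24$ and $\|u\|^2\ge0.55$, whence $\|v\|^2\le2.62\eta^2$. So $\|(1-P_b)y\|^2=\|v\|^2+\|w\|^2\le8\eta^2$. Since $\|(1-P_b)x\|\le\eta$, the Cauchy–Schwarz inequality gives the bound $3\eta$ on all unit vectors of $X$. The other case is symmetric. $\Box$

**Lemma 2.** Let $\Lambda$ be a channel on $\mathbb C^d$ with $\|\Lambda(1/d)\|\le0.6$, and suppose that $\eta=\max_a\min_b\delta(b,\Lambda(P_a))\le1/5$, where $a,b$ range over unit vectors. Then there is a unitary operator $V$ such that

$$\delta(b,Va)\le\delta(b,\Lambda(P_a))+\eta\quad\text{for all }a,b.$$

**Proof.** Apply Lemma 1 to the range of a Stinespring isometry $W$ of $\Lambda$. If its conclusion held on the output factor, we would have $\|\Lambda(1/d)\|\ge1-9\eta^2\ge0.64$. It therefore holds on the environment, for some unit vector $e$.

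The Kraus operator $L=\langle e|W$ then has singular values in $[\sqrt{1-9\eta^2},1]\subseteq[1-\eta,1]$. Its unitary polar factor $V$ satisfies $\|V-L\|\le\eta$. Since $LP_aL^\dagger\le\Lambda(P_a)$,

$$\delta(b,Va)\le\|(1-P_b)La\|+\eta\le\delta(b,\Lambda(P_a))+\eta.\qquad\Box$$

**Lemma 3.** Let $\varepsilon\le1/15$. After $U$ is followed by a suitable permutation of parties of equal dimension, it has the following property. If $\psi,\phi\in\mathcal P$ differ only at party $j$, and $b$ is the leading eigenvector of $\rho_{j^c}(\psi)$, then

$$\delta(b,\rho_{j^c}(\phi))\le3\varepsilon.\tag{3.2}$$

**Proof.** Fix $j$ and $\psi$, and put $X=U(\mathcal H_j\otimes\psi_{j^c})$. For a nonempty proper set $S$ of parties, let $b_S$ be the leading eigenvector of $\rho_S(\psi)$. Call $S$ *frozen* if $\|(1-P_{b_S})y\|\le3\varepsilon$ for all unit $y\in X$. By Lemma 1, either $S$ or $S^c$ is frozen.

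The parties cannot be partitioned into two or three frozen sets. Otherwise every unit vector of $X$ would have squared overlap at least $1-27\varepsilon^2>0$ with one fixed vector, although $\dim X\ge2$. Let $k\le n$ be the largest index such that $\{1,\dots,k-1\}$ is empty or frozen. Then $\{k+1,\dots,n\}$ is also empty or frozen. So $\{k\}$ is not frozen, and $k^c$ is.

We next show that $k$ does not depend on $\psi$. Fix two orthonormal inputs at $j$, let $y_0,y_1\in X$ be the outputs, and let $t_l$ be the trace distance between their reduced states at party $l$. For $l\ne k$ we have $t_l\le6\varepsilon\le0.4$.

At $k$, put $y'_\alpha=\langle b_{k^c}|y_\alpha$. The reduced state of $y_\alpha$ is $|y'_\alpha\rangle\langle y'_\alpha|$ plus a positive operator of trace at most $9\varepsilon^2\le0.04$. Also $|\langle y'_0|y'_1\rangle|\le0.04$, because $y_0\perp y_1$. Measuring $P_{y'_0}$ shows that $t_k>0.9$. The $t_l$ are continuous in $\psi$ and $\mathcal P$ is connected, so $k$ depends only on $j$. Write $k=\pi(j)$.

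The map $\langle b_{k^c}|$ is injective on $X$, so $d_j\le d_{\pi(j)}$. The dimension is therefore constant on each cycle of the map $\pi$. If $\pi$ were not a permutation, there would be $i\ne j$ with $\pi(i)=\pi(j)=k$ and with $j$ on a cycle, so that $d_j=d_k$. Form $\phi$ from $\psi$ by replacing $\psi_i$ with an orthogonal state. Then $U\phi\perp X$, and $1-P_{b_{k^c}}$ has norm at most $3\sqrt2\,\varepsilon<1$ on the $(d_k+1)$-dimensional space $X\oplus\mathbb C\,U\phi$. This is impossible, since $1_k\otimes P_{b_{k^c}}$ has rank $d_k$.

Thus $\pi$ is a permutation which preserves dimensions. Undoing it gives (3.2). $\Box$

Two consequences will be useful. First, the triangle inequality gives

$$\delta(\rho_{j^c}(\psi),\rho_{j^c}(\phi))\le4\varepsilon\tag{3.3}$$

when $\psi$ and $\phi$ differ only at $j$. Second, for $\omega\in\mathcal P_{j^c}$ consider the channel

$$\Lambda_j^\omega(\sigma)=\mathrm{Tr}_{j^c}\,U(\sigma\otimes P_\omega)U^\dagger.\tag{3.4}$$

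By (3.2), its output is $L\sigma L^\dagger$, for a fixed contraction $L$, plus a positive operator of trace at most $0.04$. Hence $\|\Lambda_j^\omega(1/d_j)\|\le0.54$, and the same holds for any average over $\omega$.

Our last lemma controls a simultaneous change of many inputs. It is proved in the Appendix.

**Lemma 4.** Let $T$ be a set of $m\ge1$ parties and let $\psi,\phi\in\mathcal P_T$. There is a probability measure $\kappa$ on $\mathcal P_T$, depending only on $\psi$ and $\phi$, with the following property. Let $J:\mathcal H_T\to\mathcal K_1\otimes\mathcal K_2$ be a linear contraction. Suppose that unit vectors $e,a(\chi)\in\mathcal K_1$ and a continuous function $s$ satisfy

$$\|\langle e|J\chi\|\ge0.95,\qquad\|(1-P_{a(\chi)})J\chi\|\le s(\chi)\qquad\text{for all }\chi\in\mathcal P_T.$$

Then

$$\delta(a(\psi),a(\phi))\le6\sqrt m\int s\,d\kappa.\tag{3.5}$$

**Proof of the Theorem.** The first inequality is part of (2.7). For the second, since $\Delta\le1$, we may assume that $\varepsilon\le1/K_n$. We may also assume that $U$ includes the permutation of Lemma 3.

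*Case (a): two parties.*

Fix any $\omega_1\otimes\omega_2\in\mathcal P$, and put $\Lambda_1=\Lambda_1^{\omega_2}$ and $\Lambda_2=\Lambda_2^{\omega_1}$. For $\psi\in\mathcal P$, let $f_1,f_2$ be the leading Schmidt vectors of $U\psi$. By (3.2), $\delta(f_i,\Lambda_i(P_{\psi_i}))\le3\varepsilon\le1/5$. Lemma 2 gives unitary operators $V_i$, independent of $\psi$, with $\delta(f_i,V_i\psi_i)\le6\varepsilon$. By (2.2),

$$\delta(U\psi,(V_1\otimes V_2)\psi)\le(1+6\sqrt2)\,\varepsilon\le15\varepsilon.$$

*Case (b): three or more parties.*

Here $\varepsilon\sqrt n\le1/200$. We shall again apply Lemma 2 to single-party channels, but the states supplied to the other parties must now be chosen with care.

**Step 1: assigning the entanglement to blocks.** Let $f(\psi)=\bigotimes_if_i(\psi)$ be a product state nearest to $U\psi$. Write $U\psi=\gamma f+r$ with $\gamma>0$, $r\perp f$ and $\|r\|\le\varepsilon$. Decompose $r=\sum_Rr_R$, where $r_R$ is the component orthogonal to $f_i$ at each $i\in R$ and parallel to $f_i$ at every other party. Optimality of $f$ in each factor gives $r_R=0$ for $|R|\le1$, as noted in [10].

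The state $f$ is unique. To see this, let $f'$ also be nearest, and put $x=\delta(f,f')^2\le4\varepsilon^2$. By (2.2), the part of $f'$ with $|R|\ge2$ has squared norm at most

$$\sum_{i<j}\delta(f_i,f'_i)^2\delta(f_j,f'_j)^2\le\frac{x^2}{2(1-x)^2}\le x^2.$$

So $\gamma=|\langle f'|U\psi\rangle|\le\gamma(1-x/2)+\varepsilon x$, which forces $x=0$. By uniqueness and compactness, $f$ depends continuously on $\psi$.

For a set $B$ of parties define the continuous function

$$\varepsilon_B(\psi)^2=\|P_{f_{B^c}(\psi)}\,r\|^2=\sum_{R\subseteq B}\|r_R\|^2.$$

For disjoint $S$ and $T$ we have

$$\varepsilon_S^2+\varepsilon_T^2\le\varepsilon_{S\cup T}^2\le\varepsilon^2.\tag{3.6}$$

**Step 2: the effect of changing many inputs.** Let $\psi,\phi\in\mathcal P$ agree outside a proper subset $T$ of the parties. We claim that

$$\delta(f_{T^c}(\psi),f_{T^c}(\phi))\le6\varepsilon\sqrt{|T|}.\tag{3.7}$$

We use induction on $m=|T|$, the case $m=0$ being trivial. Any $\chi=\chi_T\otimes\psi_{T^c}\in\mathcal P$ is reached from $\psi$ by changing $m-1$ factors and then one more. The induction hypothesis and (3.3) give

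$$\delta(f_{T^c}(\psi),\rho_{T^c}(\chi))\le6\varepsilon\sqrt{m-1}+\varepsilon+4\varepsilon\le11/200.\tag{3.8}$$

Lemma 4 therefore applies with $J\chi_T=U\chi$, $e=f_{T^c}(\psi)$, $a(\chi_T)=f_{T^c}(\chi)$ and $s=\varepsilon$. This proves (3.7).

We now refine this estimate. Let $S$ be disjoint from $T$, with both nonempty, and put $B=S\cup T$. Apply Lemma 4 again, with

$$J\chi_T=\langle f_{B^c}(\psi)|U\chi\in\mathcal H_S\otimes\mathcal H_T,\qquad e=f_S(\psi),\qquad a(\chi_T)=f_S(\chi).$$

The first hypothesis follows from (3.8). For the second, $1-P_{f_S(\chi)}$ annihilates the product part of $U\chi$. Using (3.7),

$$\|(1-P_{f_S(\chi)})J\chi_T\|\le\|P_{f_{B^c}(\psi)}\,r(\chi)\|\le\varepsilon_B(\chi)+6\varepsilon^2\sqrt{|B|}.$$

We take the last expression as $s$. By (3.7), $\delta(f_S(\psi),f_S(\phi))\le0.03$. So (2.2), (3.5) and the Cauchy–Schwarz inequality give

$$\sum_{i\in S}\delta(f_i(\psi),f_i(\phi))^2\le36.04\,|T|\int s^2\,d\kappa.$$

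Using $(x+y)^2\le1.05x^2+21y^2$ and $\varepsilon^2\le1/(40000n)$, we obtain

$$\sum_{i\in S}\delta(f_i(\psi),f_i(\phi))^2\le|T|\left[38\int\varepsilon_B(\chi_T\otimes\psi_{T^c})^2\,d\kappa(\chi_T)+\frac{|B|}{n}\,\varepsilon^2\right].\tag{3.9}$$

Here $\kappa$ depends only on $\psi_T$ and $\phi_T$.

**Step 3: choosing the states of the other parties.** Split the parties into two blocks of sizes as equal as possible, and repeat until all blocks are singletons. Generation $k$ is the partition obtained after $k$ rounds, with singletons carried over unchanged. To each block $B$ we attach a random state $\omega_B\in\mathcal P_{B^c}$ and the number

$$v_B=\max_{\psi_B\in\mathcal P_B}\mathbb E\,\varepsilon_B(\psi_B\otimes\omega_B)^2.$$

For the block of all parties there is nothing to choose, and $v_B\le\varepsilon^2$.

Suppose that $\omega_B$ has been defined and that $B$ splits into $S$ and $T$. The function

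$$F(\psi_S,\psi_T)=\mathbb E\,\varepsilon_S(\psi_S\otimes\psi_T\otimes\omega_B)^2$$

is continuous on a product of compact metric spaces. The minimax theorem for continuous games [14] gives a number $x$ and random states $\phi_S\in\mathcal P_S$, $\phi_T\in\mathcal P_T$ such that

$$\mathbb E\,F(\psi_S,\phi_T)\le x\le\mathbb E\,F(\phi_S,\psi_T)\qquad\text{for all }\psi_S,\psi_T.$$

Draw these states independently of all earlier choices, and set $\omega_S=\phi_T\otimes\omega_B$ and $\omega_T=\phi_S\otimes\omega_B$. The first inequality gives $v_S\le x$. The second, together with (3.6), gives $v_T\le v_B-x$. Thus $v_S+v_T\le v_B$, and in every generation

$$\sum_Bv_B\le\varepsilon^2.\tag{3.10}$$

**Step 4: summing over generations.** Fix $\psi\in\mathcal P$. Put $Y_i^k=f_i(\psi_B\otimes\omega_B)$, where $B$ is the block of generation $k$ containing $i$. Thus $Y_i^0=f_i(\psi)$.

When $B$ splits into $S$ and $T$, the input $\psi_S\otimes\omega_S$ is obtained from $\psi_B\otimes\omega_B$ by replacing $\psi_T$ with $\phi_T$. Apply (3.9) to this pair, and average first over $\omega_B$ with $\phi_T$ fixed. Since $\kappa$ does not depend on $\omega_B$,

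$$\mathbb E\sum_{i\in S}\delta(Y_i^k,Y_i^{k+1})^2\le|T|\left(38v_B+\varepsilon^2|B|/n\right).$$

The same holds with $S$ and $T$ exchanged. A block of generation $k$ which splits has $2\le|B|\le\lceil n/2^k\rceil$, and hence $|B|\le2n/2^k$. Summing over blocks and using (3.10),

$$\mathbb E\sum_{i=1}^n\delta(Y_i^k,Y_i^{k+1})^2\le78\,n\,2^{-k}\varepsilon^2.$$

As $\sqrt{78}/(1-2^{-1/2})<31$, Minkowski's inequality yields

$$\Big[\mathbb E\sum_i\delta\big(f_i(\psi),f_i(\psi_i\otimes\omega_{\{i\}})\big)^2\Big]^{1/2}\le31\sqrt n\,\varepsilon.$$

Define $\Lambda_i=\mathbb E\,\Lambda_i^{\omega_{\{i\}}}$. These channels do not depend on $\psi$. Each $f_i(\chi)$ is within $\varepsilon$ of $\rho_i(\chi)$, and $\delta(a,\rho)^2$ is affine in $\rho$ for pure $a$. Hence

$$\Big[\sum_i\delta\big(f_i(\psi),\Lambda_i(P_{\psi_i})\big)^2\Big]^{1/2}\le32\sqrt n\,\varepsilon\qquad\text{for all }\psi\in\mathcal P.\tag{3.11}$$

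Let $\eta_i$ be the parameter of Lemma 2 for $\Lambda_i$. Choosing each $\psi_i$ to attain the maximum which defines $\eta_i$, we get $(\sum_i\eta_i^2)^{1/2}\le32\sqrt n\,\varepsilon<1/5$. Lemma 2 therefore gives unitary operators $V_i$. With $V=\bigotimes_iV_i$, that lemma, (2.2) and (3.11) imply

$$\delta(U\psi,V\psi)\le\varepsilon+\Big[\sum_i\delta(f_i(\psi),V_i\psi_i)^2\Big]^{1/2}\le65\sqrt n\,\varepsilon$$

for all $\psi\in\mathcal P$. This establishes (3.1).

*Optimality.*

On each $\mathcal H_i$ take a Hermitian $Z_i$ with spectrum $\{1,-1\}$, and let $|0\rangle,|1\rangle$ be eigenvectors for these two eigenvalues. For $0<t(n-1)\le\pi/4$ put

$$U=\exp\Big(-itZ_1\sum_{j\ge2}Z_j\Big).$$

Given $\psi\in\mathcal P$, let $\tilde Z_i=Z_i-\langle\psi_i|Z_i|\psi_i\rangle$ and $\tilde H=\tilde Z_1\sum_{j\ge2}\tilde Z_j$. Then $U$ is $e^{-it\tilde H}$ followed by a local unitary operator. The vectors $\tilde Z_1\tilde Z_j\psi$ are mutually orthogonal and have norm at most one. So $\|e^{-it\tilde H}\psi-\psi\|\le t\sqrt{n-1}$, and $\varepsilon(U)\le t\sqrt{n-1}$.

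Now let $V\in\mathcal N$. Its output at party 1 depends on the input of a single party.

- If this is party 1, give that party the state $(|0\rangle+|1\rangle)/\sqrt2$, and give the others either $|0\cdots0\rangle$ or $|1\cdots1\rangle$. At party 1, $V$ produces the same state in both cases, while $U$ produces pure states with overlap $\cos[2t(n-1)]$.
- If it is another party, use the inputs $|00\cdots0\rangle$ and $|10\cdots0\rangle$. At party 1, $V$ again produces the same state, while $U$ produces orthogonal states.

In either case, the triangle inequality for the angle between pure states gives $\Delta(U)\ge\sin[t(n-1)]$. Letting $t\to0$ shows that no constant below $\sqrt{n-1}$ is possible. $\Box$

We make two observations. Taking $t(n-1)=\pi/4$ in the last example gives $\varepsilon\le\pi/(4\sqrt{n-1})$ and $\Delta\ge1/\sqrt2$. So a gate on many parties can create almost no entanglement and still be easy to distinguish from every non-entangling gate. The theorem shows that this cannot happen once $\varepsilon\ll n^{-1/2}$.

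Also, the substitution $\phi=V\psi$ in Eq. (2.6) shows that $\Delta(U^\dagger)=\Delta(U)$. Therefore

$$\varepsilon(U^\dagger)\le K_n\,\varepsilon(U).\tag{3.12}$$

The entropic capacities of a gate and its inverse are known to differ in general [15]. For the capacity (2.3), their ratio is bounded independently of the dimensions.

## IV. Further results for two parties

### A. Entangled probes and ancillas

In Eq. (2.9), entangled probes are no better than product probes. We now find how much better they can be in higher dimensions. Let $n=2$ and $d=\min(d_1,d_2)$.

**Corollary.** For every $U$ there is a $V\in\mathcal N$ with the following property. If $\Psi$ is a pure probe, possibly including local ancillas, with Schmidt rank $r$ between the two laboratories, then

$$\delta(U\Psi,V\Psi)\le75\sqrt{\min(r,d)}\;\varepsilon(U).\tag{4.1}$$

In particular $\Delta_{all}(U)\le75\sqrt d\,\varepsilon(U)$. The order $\sqrt d$ is optimal.

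**Proof.** Let $V$ attain $\Delta=\Delta(U)$, and put $W=V^\dagger U$ and $h(\psi)=\langle\psi|W|\psi\rangle$. On $\mathcal P$ we have $\|W\psi-h(\psi)\psi\|\le\Delta$. Hence $|\langle\phi|W|\psi\rangle|\le\Delta$ for orthogonal product states.

The difference of two pure-state projectors has the form $c(|x\rangle\langle y|+|y\rangle\langle x|)$, with $x,y$ orthonormal and $0\le c\le1$. Changing one factor of $\psi$ therefore changes $h$ by at most $2\Delta$. Fixing $\psi^0\in\mathcal P$ and setting $A=W-h(\psi^0)$, we get $\|A\psi\|\le5\Delta$ on $\mathcal P$.

By convexity, $\mathrm{Tr}[A^\dagger A(\sigma_1\otimes\sigma_2)]\le25\Delta^2$ for all states $\sigma_1,\sigma_2$. So the bound $5\Delta$ also holds for product vectors with local ancillas. The Schmidt decomposition now gives $\|A\Psi\|\le5\sqrt r\,\Delta$. Applied without ancillas, it gives $\|A\|\le5\sqrt d\,\Delta$. Since $\delta(U\Psi,V\Psi)\le\|A\Psi\|$ and $\Delta\le15\varepsilon(U)$, (4.1) follows.

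For optimality, let $k=\lfloor d/4\rfloor\ge1$ and put

$$\Phi=\frac1{2\sqrt k}\sum_{l=1}^{4k}|ll\rangle,\qquad\Psi=\frac1{\sqrt k}\sum_{l=1}^{k}|ll\rangle,\qquad U=1-2P_\Phi.$$

This operator moves each product state by at most $1/\sqrt k$ in norm, so $\varepsilon(U)\le1/\sqrt k$. On the other hand, $U\Psi=\Psi-\Phi$ has $4k$ equal Schmidt coefficients, while $V\Psi$ has Schmidt rank $k$ for every $V\in\mathcal N$. Their overlap is at most $1/2$, so $\Delta_{all}(U)\ge\sqrt3/2$. $\Box$

The case $r=1$ limits the benefit of ancillas. With local ancillas allowed, the product entangling capacity of $U$ is at most $75\varepsilon(U)$ if $V$ is local. If $V$ contains the swap, the same bound holds for $U$ followed by the swap.

### B. Dependence on the entanglement monotone

Chefles [4] asked whether, for all $d_1,d_2>2$, there is a unitary operator for which no product input maximises every entanglement monotone. For two-qubit gates with ancillas, Kraus and Cirac [2] had observed numerically that the best input depends on the measure. We give an explicit example in all the required dimensions, using Vidal's monotones $E_l=\sum_{j\ge l}q_j$ [16].

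**Proposition.** For all $d_1,d_2\ge3$ there is a unitary operator for which no product input maximises both $E_2$ and $E_3$ of the output.

**Proof.** Let $X$ and $Y$ be diagonal, with $d_1$ and $d_2$ equally spaced eigenvalues $x_k$ and $y_l$ running from $-1$ to $1$. Put $U=\exp(i\pi X\otimes Y/4)$. For $\psi=a\otimes b$, the output satisfies

$$\sqrt{q_1}\ge\mathrm{Re}\,\langle\psi|U|\psi\rangle=\sum_{k,l}|a_k|^2|b_l|^2\cos(\pi x_ky_l/4)\ge1/\sqrt2.$$

So $E_2\le1/2$, and equality requires $a$ and $b$ to be supported on the eigenvalues $\pm1$. Equal superpositions of these eigenvectors give the output $(a\otimes b+iXa\otimes Yb)/\sqrt2$, for which $E_2=1/2$. Thus every maximiser of $E_2$ has an output of Schmidt rank two, with $E_3=0$.

If $a$ and $b$ are uniform superpositions of all basis states, the output has coefficient matrix proportional to $(e^{i\pi x_ky_l/4})$. Up to row phases, this is a Vandermonde matrix with distinct nodes $e^{i\pi x_k/[2(d_2-1)]}$. Its rank is $\min(d_1,d_2)\ge3$, so the maximum of $E_3$ is positive. $\Box$

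## V. Discussion

The connection between entangling capacity and distinguishability found in [4] holds, up to a factor, for every finite system. For product probes the worst-case factor is of order $\sqrt n$, whatever the dimensions. For two parties and arbitrary probes it is of order $\sqrt d$. Our examples show that these losses are unavoidable, so the exact equalities (2.9) cannot hold in general. At $\varepsilon=0$ the theorem recovers the classification of non-entangling unitary operators, and it shows that this classification is linearly stable.

We have not tried to optimise the numerical constants. They are set by the range of $\varepsilon$ in which our estimates apply. Inside that range the proof gives $\Delta\le(1+6\sqrt2)\varepsilon$ for two parties and $\Delta\le65\sqrt n\,\varepsilon$ in general. We have also not determined the optimal bound on $\Delta_{all}$ for three or more parties.

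For two parties, the supremum of $\Delta(U)/\varepsilon(U)$ over all entangling gates in all dimensions is a universal constant no greater than 15. What is its value?

## Appendix: Proof of Lemma 4

Factors in which $\psi$ and $\phi$ are the same state are held fixed and omitted from the notation. For the others, choose phases so that $c_j=\langle\psi_j|\phi_j\rangle\in[0,1)$. Define

$$\chi(z)=\bigotimes_j(\psi_j+z\phi_j),\qquad z\in\mathbb C.$$

This vector never vanishes. The corresponding state $\hat\chi(z)$ equals $\psi$ at $z=0$ and tends to $\phi$ as $z\to\infty$. The component of the derivative $\chi'(z)$ orthogonal to $\chi(z)$ is a sum of mutually orthogonal terms, one for each factor. Its norm is $\lambda(z)\|\chi(z)\|$, where

$$\lambda(z)^2=\sum_j\frac{1-c_j^2}{(1+|z|^2+2c_j\,\mathrm{Re}\,z)^2}.\tag{A.1}$$

Let $M(z)$ be the coefficient matrix of $J\chi(z)$, with rows indexed by $\mathcal K_1$. It is a polynomial in $z$. Put

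$$\xi=M^\dagger e,\qquad g=\frac{M\xi}{\|\xi\|^2}\in\mathcal K_1.$$

By hypothesis $\|\xi\|\ge0.95\|\chi\|$, so $g$ is smooth. It is unchanged by rescaling $\chi$, so it has a limit $g(\infty)$, namely its value for the state $\phi$.

We have $\langle e|g\rangle=1$, and so $\|g\|\ge1$. Also $\|(1-P_{a(\hat\chi)})g\|\le s(\hat\chi)/0.95$. The triangle inequality, through the states proportional to $g(0)$ and $g(\infty)$, gives

$$\delta(a(\psi),a(\phi))\le\frac{s(\psi)+s(\phi)}{0.95}+\|g(0)-g(\infty)\|.\tag{A.2}$$

Since $M$ and $\xi^\dagger$ are holomorphic,

$$\frac{\partial g}{\partial\bar z}=\frac{M(1-P_\xi)\,M'^{\dagger}e}{\|\xi\|^2}.$$

As $(1-P_\xi)M^\dagger e=0$, only the component of $\chi'$ orthogonal to $\chi$ contributes. Thus $\|(1-P_\xi)M'^\dagger e\|\le\lambda\|\chi\|$.

Next apply (2.5) to $J\chi$, with $a=e$ and with $b$ proportional to $\langle e|J\chi$. In this expansion $v=0$ and $|\gamma|=\|\xi\|$, and the coefficient matrix of $w$ is $M(1-P_\xi)$. Hence $\|\xi\|\,\|M(1-P_\xi)\|\le s(\hat\chi)\|\chi\|^2$. Combining these bounds,

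$$\Big\|\frac{\partial g}{\partial\bar z}\Big\|\le\frac{s(\hat\chi(z))\,\lambda(z)}{0.95^3}.$$

The Cauchy–Pompeiu formula on the disc $|z|<R$ states that

$$g(0)=\frac1{2\pi}\int_0^{2\pi}g(Re^{i\theta})\,d\theta-\frac1\pi\int_{|z|<R}\frac{\partial g}{\partial\bar z}\,\frac{d^2z}{z},$$

where $d^2z$ is area measure. Letting $R\to\infty$, we obtain

$$\|g(0)-g(\infty)\|\le\frac1{0.95^3\,\pi}\int_{\mathbb C}s(\hat\chi(z))\,\frac{\lambda(z)}{|z|}\,d^2z.\tag{A.3}$$

It remains to bound $I=\int\lambda(z)|z|^{-1}d^2z$. Substitute $z=e^{i\theta}\tan t$. The Cauchy–Schwarz inequality on $[0,\pi/2]\times[0,2\pi]$, which has area $\pi^2$, gives

$$I^2\le\pi^2\sum_j\int_0^{\pi/2}\!\!\int_0^{2\pi}\frac{(1-c_j^2)\,d\theta\,dt}{(1+c_j\sin2t\cos\theta)^2}=2\pi^3\sum_j\int_0^{\pi/2}\frac{(1-c_j^2)\,du}{(1-c_j^2\sin^2u)^{3/2}}.$$

Here we used $\int_0^{2\pi}(1+x\cos\theta)^{-2}d\theta=2\pi(1-x^2)^{-3/2}$, followed by the substitution $u=2t$ and symmetry about $u=\pi/2$.

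The last integrand differs from $\sqrt{1-c_j^2\sin^2u}$ by the derivative of $c_j^2\sin u\cos u/\sqrt{1-c_j^2\sin^2u}$, and this function vanishes at both endpoints. Each integral is therefore at most $\pi/2$, and $I\le\pi^2\sqrt m$.

Inequalities (A.2) and (A.3) now bound $\delta(a(\psi),a(\phi))$ by the integral of $s$ against a positive measure on $\mathcal P_T$ which depends only on $\psi$ and $\phi$. Its total mass is at most

$$\frac2{0.95}+\frac{\pi\sqrt m}{0.95^3}\le6\sqrt m.$$

Normalising this measure gives $\kappa$ and proves (3.5). $\Box$
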